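\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Sheaf cohomology rings without genericity]{Classical sheaf cohomology rings without genericity: Grassmannians and nonabelian quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective GIT quotient of a vector space by a connected reductive group acting freely on the semistable locus, and let $\mc E$ be a vector bundle obtained by deforming the Euler sequence of $X$. We prove that $H^q(X,\wedge^p\mc E^*)=0$ for $p\ne q$, and give generators and relations for the polymology of $\mc E$. The deformation need not be generic, small or linear. For Grassmannians this removes the genericity hypothesis from the theorem of Guo, Lu and Sharpe, and shows that their cohomology jump locus is empty. A second argument treats deformations of the Atiyah sequence of a torus bundle on a smooth projective variety, and gives the ring for flag varieties of all Lie types.
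\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective variety and $\mc E$ a vector bundle on $X$. The cup product makes
\[
H^*_{\mc E}(X)=\bigoplus_{p,q}H^q(X,\wedge^p\mc E^*)
\]
into a ring, the \emph{polymology} of $\mc E$. For $\mc E=T_X$ it is the cohomology ring of $X$. For a deformation of $T_X$ it is the classical limit of the quantum sheaf cohomology introduced in \cite{KS}.

Donagi, Guffin, Katz and Sharpe \cite{DGKS} computed this ring for all locally free deformations of the Euler sequence of a smooth projective toric variety. Guo, Lu and Sharpe \cite{GLS} computed it for \emph{generic} deformations on the Grassmannian $G(k,n)$. They left open the nature of the locus where the cohomology jumps, and in \cite{GLSq} the presentation was expected to fail along certain hypersurfaces. To our knowledge the other nonabelian results rest on physical arguments. They include the localization formula of \cite{CGJS}, and Guo's presentations \cite{Guo} for generic deformations on flag manifolds and products of Grassmannians.

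We show that the presentation of \cite{GLS} holds for every deformed tangent bundle on $G(k,n)$. This is a special case of our main result, Theorem \ref{main}, which computes the polymology of every locally free deformation of the Euler sequence on every projective quotient $X=M^{ss}/G$ of a representation $M$, with $G$ acting freely on $M^{ss}$. The answer is
\[
H^*_{\mc E}(X)\cong\C[\mf t]^W/J_E,
\]
where the ideal $J_E$ is obtained by antisymmetrizing multiples of explicit determinants. The theorem covers toric varieties, flag manifolds of type $A$ and fine projective quiver moduli spaces. For the tangent bundle it gives a presentation of the kind found by Ellingsrud and Str\o mme \cite{ES}. It also shows that the ring depends only on the linear part of the deformation, as predicted in physics \cite{MM,CGJS}.

The proof adapts Teleman's use of weights in local cohomology \cite{Tel}. Applied to the unstable strata of $M$, that method would require control of the deformation at unstable points, and local freeness of $\mc E$ provides none. We use instead the unstable strata of $\mf g\oplus M$, for which the necessary vanishing holds independently of the deformation. This exhibits the diagonal part of the polymology as a direct factor of a connected graded ring, and hence as the whole ring. Serre duality then finishes the vanishing statement, as in \cite{DGKS}.

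In Section \ref{s:def} we define the bundles and the ideal $J_E$. Section \ref{s:strata} contains the local cohomology computation, and in Section \ref{s:rel} we find the relation contributed by each stratum. The main theorem is proved in Section \ref{s:main}. In Section \ref{s:grass} we specialize it to flag manifolds and Grassmannians, and answer the question of \cite{GLS} about cohomology jumps. In Section \ref{s:abelian} we take the group to be a torus but allow $X$ to be any smooth projective variety. We prove that the cohomology again does not jump, compute the ring for all $G/P$, and show by an example that jumping can occur when both the group and the variety are arbitrary. Appendix \ref{app} contains a local trace computation.

\section{Deformed tangent bundles and their polymology}\label{s:def}

We work over $\C$. Let $G$ be a connected reductive group with maximal torus $T$ and Weyl group $W$. Let $M$ be a finite-dimensional representation and $\theta$ a character of $G$. We follow the convention of \cite{King}: a point $m$ is unstable if and only if $\lim_{z\to0}\lambda(z)m$ exists for some one-parameter subgroup $\lambda$ with $\langle\theta,\lambda\rangle<0$. We assume:
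\begin{equation}\tag{H}\label{H}
M^{ss}\neq\emptyset,\qquad G\text{ acts freely on }M^{ss},\qquad X=M^{ss}/G\text{ is projective.}
\end{equation}
Then $X$ is smooth, $M^{ss}\to X$ is a principal bundle, and $\C[M]^G=\C$. Let $\mf g_X$ and $M_X$ be the bundles associated with $\mf g$ and $M$. The map $E_0(\sigma,m)=\sigma\cdot m$ gives the Euler sequence $0\to\mf g_X\to M_X\to T_X\to0$.

\begin{defn}
An \emph{Euler datum} is a $G$-equivariant polynomial map $E:\mf g\times M\to M$ which is linear in the first variable. It is \emph{nondegenerate} if $E(\sigma,m)\neq0$ whenever $\sigma\ne0$ and $m\in M^{ss}$. In that case it defines a vector bundle $\mc E$, called a \emph{deformed tangent bundle}, by
\begin{equation}\label{euler}
0\to\mf g_X\xrightarrow{E}M_X\to\mc E\to0 .
\end{equation}
\end{defn}

If the unstable locus has codimension at least two, every bundle map $\mf g_X\to M_X$ comes from an Euler datum.

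We always have $E(\sigma,0)=0$. Otherwise $M$ and $\mf g$ would have a common nonzero summand, and $M$ would carry a nonzero invariant quadratic form. Let $E^{\rm lin}(\sigma)\in\operatorname{End}M$ be the derivative of $E(\sigma,\cdot)$ at $0$. It is again an Euler datum, and we call $E$ \emph{linear} if $E=E^{\rm lin}$.

For a cocharacter $\lambda$ of $T$, write $M^0$, $M^{<0}$, $M^{\geq0}$, and so on, for the sums of the $\lambda$-weight spaces with the indicated weights. Let $L\subset P$ be the Levi and parabolic subgroups with Lie algebras $\mf l=\mf g^0$ and $\mf p=\mf g^{\ge0}$, and let $W_L$ be the Weyl group of $L$. For $x\in\mf l$ the operator $E^{\rm lin}(x)$ commutes with $\lambda$. Thus
\[
Q_\lambda(x)=\det\bigl(E^{\rm lin}(x)\,|\,M^{<0}\bigr),\qquad
\Delta_\lambda(x)=\det\bigl(\operatorname{ad}x\,|\,\mf g^{<0}\bigr)
\]
are $L$-invariant polynomials on $\mf l$, which we view as elements of $\C[\mf t]^{W_L}$.

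\begin{defn}
The ideal $J_E\subset\C[\mf t]^W$ is the span of the elements
\begin{equation}\label{shuffle}
\rho_\lambda(f)=\sum_{w\in W/W_L}w\Bigl(\frac{fQ_\lambda}{\Delta_\lambda}\Bigr),
\qquad \langle\theta,\lambda\rangle<0,\quad f\in\C[\mf t]^{W_L}.
\end{equation}
\end{defn}

Equivalently, let $\Delta$ be the product of the positive roots. Then $J_E$ is the image of the ideal $\langle Q_\lambda:\langle\theta,\lambda\rangle<0\rangle\subset\C[\mf t]$ under $h\mapsto\Delta^{-1}\sum_w\operatorname{sgn}(w)\,wh$, as one sees by summing first over $W_L$. In particular the $\rho_\lambda(f)$ are polynomials. For toric varieties $J_E$ is the Stanley--Reisner ideal of \cite{DGKS}.

For a section $s$ of a vector bundle $\mc M$, let $K(s)$ denote its Koszul complex. It has $\wedge^j\mc M^*$ in degree $-j$, and is a sheaf of differential graded algebras.

\begin{lem}\label{koszul}
Let $0\to\mc F\to\mc M\to\mc E\to0$ be an exact sequence of vector bundles on a variety $X$, and let $s$ be the resulting section of the pullback of $\mc M$ to the total space of $\mc F$. There are isomorphisms, compatible with products,
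\[
\HH^i(\operatorname{Tot}\mc F,K(s))\cong\bigoplus_pH^{p+i}(X,\wedge^p\mc E^*).
\]
\end{lem}

\begin{proof}
The direct image of $K(s)$ on $X$ is $\wedge^\bullet\mc M^*\otimes\Sym\mc F^*$. It contains $\wedge^\bullet\mc E^*$ as a subalgebra with zero differential. A local splitting identifies it with the tensor product of $\wedge^\bullet\mc E^*$ and the resolution $\wedge^\bullet\mc F^*\otimes\Sym\mc F^*$ of $\mc O_X$. So the inclusion is a quasi-isomorphism.
\end{proof}

The grading by $p$ corresponds to giving $\mc M^*$ and $\mc F^*$ degree one. We include the usual Koszul sign in the cup product. On $\bigoplus_pH^p(\wedge^p\mc E^*)$ this sign is removed by rescaling degree $p$ by $(-1)^{p(p-1)/2}$, so it affects none of our presentations.

Put $U=\mf g\oplus M$. We regard $E$ as a section of the trivial bundle on $U$ with fibre $M$, and write $K=K(E)$. For nondegenerate $E$ the lemma gives
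\begin{equation}\label{model}
\HH^i(\mf g\times M^{ss},K)^G\cong\bigoplus_pH^{p+i}(X,\wedge^p\mc E^*).
\end{equation}
In particular there is a homomorphism of graded rings
\[
\kappa:\C[\mf t]^W=\C[\mf g]^G\longrightarrow\bigoplus_pH^p(X,\wedge^p\mc E^*).
\]
Up to a sign in each degree, it is the iterated connecting map used in \cite{DGKS,GLS}.

\section{The cohomology of the unstable strata}\label{s:strata}

In this section $(G,M,\theta)$ is arbitrary: we do not assume \eqref{H}, and $E$ plays no role. A representation and the trivial equivariant bundle with that fibre are denoted by the same symbol. Taking $G$-invariants is exact on all the cohomology groups below, since they are rational $G$-modules.

\subsection{The stratification}

Let $\Sigma=U\setminus U^{ss}$ be the $\theta$-unstable locus of $U=\mf g\oplus M$. We use the Hesselink stratification in the following form; see \cite[\S\S12--13]{Kir}, and \cite[\S2]{Hos}, \cite[\S2.1]{HL} for the affine setting.

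There is a decomposition $\Sigma=S_1\sqcup\dots\sqcup S_\ell$ into smooth $G$-invariant subvarieties such that each $\Sigma_i=S_1\cup\dots\cup S_i$ is closed. To each stratum $S$ belong a cocharacter $\lambda$ of $T$ with $\langle\theta,\lambda\rangle<0$ and a character $\theta'$ of $L$. If $Z$ is the $\theta'$-semistable locus of the $L$-module $U^0=\mf l\oplus M^0$ and $Y=Z\times U^{>0}$, then $Y$ is $P$-invariant and $G\times_PY\to S$ is an isomorphism.

For any cocharacter $\lambda$ consider the proper map
\[
\pi:\widetilde S=G\times_PU^{\geq0}\to U,
\]
and let $\mc Q$ be the bundle on $\widetilde S$ associated with the $P$-module $M/M^{\geq0}$. Put $c=\dim M^{<0}$. Since $U/U^{\geq0}=\mf g/\mf p\oplus M/M^{\geq0}$, and $\mf g/\mf p$ is also the tangent space of $G/P$, we have
\begin{equation}\label{omega}
\dim U-\dim\widetilde S=c,\qquad
\omega_\pi:=\omega_{\widetilde S}\otimes\pi^*\omega_U^{-1}\cong\det\mc Q
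\end{equation}
equivariantly. This cancellation is the reason for working with $\mf g\oplus M$.

Suppose that $\lambda$ belongs to $S=S_i$. The image of $\pi$ is $\overline S\subset\Sigma_i$. The dense open subset $G\times_PY$ of $\pi^{-1}(S)$ is proper over $S$, so it is all of $\pi^{-1}(S)$. Hence over $U\setminus\Sigma_{i-1}$ the map $\pi$ is the closed embedding of $S$. The normal bundle $\mc N$ of $S$ therefore has rank $c$ and determinant $\det\mc Q|_S$. Moreover $\mc N|_Z$ is a quotient of $U/U^{\geq0}$, so its $\lambda$-weights are negative. We write $H^q_S$ for cohomology of $U\setminus\Sigma_{i-1}$ with supports in $S$.

\subsection{Weights}

The next lemma is the standard weight argument of \cite{Tel}.

\begin{lem}\label{weights}
Let $\mc F$ be an equivariant vector bundle on $S$ such that the $\lambda$-weights of $\mc F|_Z$ are $\leq0$. Then restriction gives an isomorphism
$H^q(S,\mc F)^G\cong H^q(Z,(\mc F|_Z)^0)^L$.
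\end{lem}

\begin{proof}
Since $[S/G]=[Y/P]$, there is a spectral sequence
\[
H^a(P,H^b(Y,\mc F))\Rightarrow H^{a+b}(S,\mc F)^G .
\]
Locally on $Z$, the direct image of $\mc F|_Y$ under the affine map $Y\to Z$ is $\lambda$-equivariantly isomorphic to $\mc F|_Z\otimes\Sym(U^{>0})^*$. Thus $C=H^b(Y,\mc F)$ has weights $\leq0$, and $C^0=H^b(Z,(\mc F|_Z)^0)$. The groups $H^a(P,C)$ are computed by the complex $(\wedge^\bullet(\mf g^{>0})^*\otimes C)^L$. Its terms of positive degree vanish for weight reasons, and its term of degree zero is $(C^0)^L$.
\end{proof}

\begin{lem}\label{local}
For all $q$ and $j$,
\[
H^q_S(\wedge^jM^*)^G\cong H^{q-c}(S,\det\mc N\otimes\wedge^jM^*)^G\cong H^{q-c}\bigl(Z,\wedge^{j-c}(M^0)^*\bigr)^L .
\]
The first isomorphism is induced by the natural inclusion $\det\mc N\subset\mc H^c_S(\mc O)$, and the second by restriction.
\end{lem}

\begin{proof}
The local cohomology sheaves $\mc H^a_S(\mc O)$ vanish for $a\ne c$. The sheaf $\mc H^c_S(\mc O)$ has an exhaustive increasing filtration with quotients $\det\mc N\otimes\Sym^r\mc N$, $r\geq0$. On $Z$ we have
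\[
\det\mc N\otimes\wedge^jM^*=\bigoplus_{a+b+d=j}\wedge^{c-a}M^{<0}\otimes\wedge^b(M^0)^*\otimes\wedge^d(M^{>0})^* .
\]
All weights here are $\leq0$, and the weight zero part is the summand with $a=c$ and $d=0$. After tensoring with $\Sym^r\mc N$, $r>0$, all weights are negative. Now apply Lemma \ref{weights}, and use that cohomology commutes with direct limits.
\end{proof}

\subsection{A vanishing theorem}

\begin{thm}\label{vanish}
For every $(G,M,\theta)$ the map $\C[U]^G\to H^0(U^{ss},\mc O)^G$ is surjective, and
\[
H^q(U^{ss},\wedge^jM^*)^G=0\qquad\text{for }q\geq\max(j,1).
\]
\end{thm}

\begin{proof}
We use induction on $\dim U$. There is nothing to prove if $U^{ss}$ is empty. Otherwise each $\lambda$ with $\langle\theta,\lambda\rangle<0$ acts nontrivially on $U$, so the theorem holds for the triple $(L,M^0,\theta')$ of each stratum. By Lemma \ref{local}, $H^q_S(\wedge^jM^*)^G=0$ for $q>j$. The exact sequences
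\begin{equation}\label{supports}
H^q_{\Sigma_{i-1}}\to H^q_{\Sigma_i}\to H^q_{S_i}
\end{equation}
give $H^q_\Sigma(\wedge^jM^*)^G=0$ for $q>j$. Hence $H^q(U,\wedge^jM^*)^G\to H^q(U^{ss},\wedge^jM^*)^G$ is surjective for $q\geq j$. Both claims follow because $U$ is affine.
\end{proof}

\section{The relations}\label{s:rel}

We assume \eqref{H} again, and let $E$ be any Euler datum. Let $\langle E\rangle\subset\C[U]$ be the ideal generated by the components of $E$, and put
\[
R=\HH^0(U,K)^G=(\C[U]/\langle E\rangle)^G .
\]
This ring is graded by the degree in $\sigma\in\mf g$, and $R_0=\C[M]^G=\C$. Since $E(\sigma,0)=0$, setting $m=0$ defines a graded homomorphism
\[
\epsilon:R\to\C[\mf g]^G=\C[\mf t]^W ,
\]
which is a left inverse of the natural map $\C[\mf g]^G\to R$.

\subsection{Gysin classes}

Fix $\lambda$ with $\langle\theta,\lambda\rangle<0$. Equivariance gives $E(U^{\geq0})\subset M^{\geq0}$, since these subspaces are characterized by the existence of limits under $\lambda$. So $\pi^*E$ has zero image in $\mc Q$, and the line subbundle $\det\mc Q^*\subset\wedge^cM^*$ consists of cycles of $\pi^*K$. By \eqref{omega} we obtain an equivariant chain map
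\[
\eta:\mc O_{\widetilde S}\to\omega_\pi[-c]\otimes\pi^*K=\pi^!K .
\]
The trace of Grothendieck duality \cite{RD} turns $\eta$ into a morphism $R\pi_*\mc O_{\widetilde S}\to K$. Its source is supported on $\pi(\widetilde S)$, which is contained in $\Sigma$ by the numerical criterion. An element $f\in\C[U^0]^L$ pulls back to a $P$-invariant function on $U^{\geq0}$, that is, to an invariant function on $\widetilde S$. We thus get a map
\[
\gamma_\lambda:\C[U^0]^L\to\HH^0_{\pi(\widetilde S)}(U,K)^G .
\]
Let $\bar\gamma_\lambda(f)\in R$ be the class obtained by forgetting the support. Let $\mc J\subset R$ be the span of all these classes, as $f$ and $\lambda$ vary.

\begin{thm}\label{Uss}
We have $\HH^i(U^{ss},K)^G=0$ for $i>0$, and restriction induces an isomorphism $R/\mc J\cong\HH^0(U^{ss},K)^G$.
\end{thm}

\begin{proof}
Let $S$ be a stratum, with cocharacter $\lambda$. By Lemma \ref{local}, applied to each term of $K$, the trace is an isomorphism
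\[
\HH^\bullet(S,\det\mc N[-c]\otimes K|_S)^G\cong\HH^\bullet_S(K)^G ,
\]
and the hypercohomology spectral sequence of the left side has
\[
E_1^{-j,q}=H^q(Z,\wedge^j(M^0)^*)^L .
\]
By Theorem \ref{vanish} for $(L,M^0,\theta')$, the only nonzero term of total degree $\geq0$ is $E_1^{0,0}=H^0(Z,\mc O)^L$, and $\C[U^0]^L$ surjects onto it. This surjection is the map induced by $\eta$. Therefore $\HH^i_S(K)^G=0$ for $i>0$, and the classes $\gamma_\lambda(f)$ surject onto $\HH^0_S(K)^G$.

The sequences \eqref{supports} for $K$ now show that $\HH^i_\Sigma(K)^G=0$ for $i>0$, and that $\HH^0_\Sigma(K)^G$ is spanned by the images of the classes $\gamma_\lambda(f)$. As $U$ is affine and $K$ lies in degrees $\le0$, we also have $\HH^i(U,K)=0$ for $i>0$. The long exact sequence of the pair $(U,U^{ss})$ gives the result.
\end{proof}

\subsection{The formula for the relations}

The following formula is a deformation of the shuffle product of cohomological Hall algebras, which describes the relations in the Chow rings of quiver moduli \cite{FR}.

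\begin{thm}\label{formula}
For $f\in\C[U^0]^L$ let $f_0\in\C[\mf t]^{W_L}$ be the restriction of $f$ to $\mf t\times\{0\}$. Then $\epsilon(\bar\gamma_\lambda(f))=\pm\rho_\lambda(f_0)$. Consequently $\epsilon(\mc J)=J_E$.
\end{thm}

\begin{proof}
It suffices to compare the two sides on the regular locus $\mf t^{\rm reg}$. Put $U'=\mf t^{\rm reg}\times M$. The action map $G\times U'\to U$ is smooth, and the trace commutes with flat base change. By equivariance, all our data on $G\times U'$ are pulled back from $U'$. Thus $\pi$ is transverse to $U'$, and we may compute the trace after restricting to $U'$.

The conjugates of $\mf p$ containing a regular element of $\mf t$ are the $w\mf p$. Hence
\[
\pi^{-1}(U')=\bigsqcup_{w\in W/W_L}Y_w,\qquad Y_w=\mf t^{\rm reg}\times wM^{\geq0},
\]
and $\pi$ embeds each $Y_w$ in $U'$. The trace is the sum of the contributions of these components. The normalizer of $T$ permutes the contributions, so it is enough to consider $Y_1$.

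At a point $(x,m)\in Y_1$, the differential of $\pi$, taken modulo $U^{\geq0}$ in source and target, is
\[
\mf g/\mf p\to\mf g/\mf p\oplus M/M^{\geq0},\qquad\xi\mapsto([\xi,x],\xi m).
\]
The isomorphism \eqref{omega} cancels the two copies of $\mf g/\mf p$ by the identity map. The base change isomorphism $\omega_\pi|_{Y_1}\cong\det\mc N_{Y_1/U'}=\det(M/M^{\geq0})$ cancels them by $\xi\mapsto[\xi,x]$, which has determinant $\pm\Delta_\lambda(x)$. Under the latter isomorphism, $\eta(f)$ is therefore $\pm f/\Delta_\lambda$ times the canonical element of $\det(M/M^{\geq0})\otimes\wedge^cM^*$.

Choose linear forms $y_1,\dots,y_c$ on $M$ which cut out $M^{\geq0}$. The functions $s_a=y_a\circ E$ vanish on $Y_1$, so $s_a=\sum_be_{ab}y_b$ on $U'$. By Lemma \ref{trace}, $Y_1$ contributes
\[
\pm f\det(e_{ab})/\Delta_\lambda\in\C[U']/\langle E\rangle ,
\]
where $f$ is extended to $U'$ by projecting $M$ onto $M^0$. At $m=0$ the matrix $(e_{ab})$ is that of $E^{\rm lin}(x)$ on $M/M^{\geq0}$, and its determinant is $Q_\lambda(x)$. This proves the formula. Every element of $\C[\mf t]^{W_L}=\C[\mf l]^L$ occurs as some $f_0$, which gives the last assertion.
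\end{proof}

\section{The polymology of a quotient}\label{s:main}

Combining Theorems \ref{Uss} and \ref{formula} with nondegeneracy, we obtain the main result.

\begin{thm}\label{main}
Let $X=M^{ss}/G$ satisfy \eqref{H}, and let $\mc E$ be the bundle defined by any nondegenerate Euler datum $E$.
\begin{enumerate}
\item $H^q(X,\wedge^p\mc E^*)=0$ for $p\neq q$, and $\dim H^p(X,\wedge^p\mc E^*)=b_{2p}(X)$.
\item The map $\kappa$ induces an isomorphism of graded rings
\[
\C[\mf t]^W/J_E\cong H^*_{\mc E}(X).
\]
\end{enumerate}
In particular, the polymology depends only on $E^{\rm lin}$.
\end{thm}

\begin{proof}
\emph{1. Comparison of the two semistable loci.}
If $m$ is semistable then so is $(\sigma,m)$, and the converse holds when $\sigma=0$. Thus $U^{ss}$ is the union of the open sets
\[
U_1=\mf g\times M^{ss},\qquad U_2=U^{ss}\cap\{\sigma\neq0\}.
\]
By nondegeneracy $E$ has no zero on $U_1\cap U_2$, so $K$ is exact there. The Mayer--Vietoris sequence gives an isomorphism of rings
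\[
\HH^\bullet(U^{ss},K)^G\cong\HH^\bullet(U_1,K)^G\times\HH^\bullet(U_2,K)^G .
\]
By Theorem \ref{Uss} and \eqref{model}, it follows that $H^q(X,\wedge^p\mc E^*)=0$ for $q>p$.

In degree zero the left side is $R/\mc J$. The ideal $\mc J$ is homogeneous, because scaling $\sigma$ preserves $U^{ss}$ and lifts to $K$. So $R/\mc J$ is a nonnegatively graded ring whose degree zero part is spanned by $1$, and its only idempotents are $0$ and $1$. The factor $\HH^0(U_1,K)^G$ contains $H^0(X,\mc O)\neq0$, so the other factor is zero. Hence
\begin{equation}\label{RJ}
R/\mc J\cong\bigoplus_pH^p(X,\wedge^p\mc E^*).
\end{equation}

\emph{2. Proof of (1).}
By \eqref{euler}, $\mc E$ and $T_X$ have the same class in K-theory, and $\det\mc E^*\cong\omega_X$. With $N=\dim X$, Serre duality gives
\[
H^q(X,\wedge^p\mc E^*)^*\cong H^{N-q}(X,\wedge^{N-p}\mc E^*),
\]
so the groups with $q<p$ vanish as well. This applies in particular to $E_0$. The dimensions now follow from $\chi(\wedge^p\mc E^*)=\chi(\Omega^p_X)$.

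\emph{3. Proof of (2) for linear $E$.}
For any nondegenerate $E$, Theorem \ref{formula} and \eqref{RJ} show that $\epsilon$ induces a surjection
\[
\bar\epsilon:H^*_{\mc E}(X)\to\C[\mf t]^W/J_E .
\]
Its kernel is the image of $\ker\epsilon$, and $\bar\epsilon\circ\kappa$ is the quotient map. We must show that $\bar\epsilon$ is injective.

If $E$ is linear, it is also equivariant for the group $\C^*$ which scales $M$. This group then acts on $R$, $X$ and $\mc E$, compatibly with \eqref{RJ}. The bundles $\mc E$ and $T_X$ have the same class in equivariant K-theory. By (1), the representations $H^p(\wedge^p\mc E^*)$ and $H^p(\Omega_X^p)$ of $\C^*$ have the same character. The second is trivial, since a connected group acts trivially on $H^{2p}(X,\C)$. So the first is trivial too. But $\ker\epsilon$ is the part of $R$ of positive degree in $m$, on which all weights of $\C^*$ are nonzero. Its image is therefore zero.

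\emph{4. Proof of (2) in general.}
Linear Euler data form a finite-dimensional vector space. The nondegenerate ones form a Zariski open subset, since $\mathbb P(\mf g_X)$ is proper, and this subset contains $E_0$. On it, $\dim(\C[\mf t]^W/J_E)_p=b_{2p}(X)$ by Step 3. The space $(J_E)_p$ is spanned by finitely many vectors depending polynomially on $E$, so its dimension can only drop at special points. Therefore
\[
\dim(\C[\mf t]^W/J_E)_p\geq b_{2p}(X)
\]
for every linear $E$, degenerate or not. Since $J_E=J_{E^{\rm lin}}$, the inequality holds for every $E$. When $E$ is nondegenerate, it shows together with (1) that the surjection $\bar\epsilon$ is bijective.
\end{proof}

\begin{rem}
Hypothesis \eqref{H} holds for every nonempty moduli space of representations of an acyclic quiver for which semistability and stability coincide. Here $G=(\prod_iGL(d_i))/\C^*$; see \cite{King}.
\end{rem}

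\section{Flag manifolds and Grassmannians}\label{s:grass}

\subsection{Flag manifolds}

Let $0<k_1<\dots<k_l<k_{l+1}=n$, and take
\[
G=\prod_{s=1}^lGL(k_s),\qquad M=\bigoplus_{s=1}^l\Hom(\C^{k_s},\C^{k_{s+1}}),\qquad\theta(g)=\prod_s\det(g_s)^{-1}.
\]
A point $(\phi_s)$ is semistable exactly when all $\phi_s$ are injective, and $X=F(k_1,\dots,k_l;n)$. Let $x_{s,a}$ be the standard coordinates on $\mf t$. Let $P_{s,a}(x)$ be the determinant of $E^{\rm lin}(x)$ on the subspace of $M$ given by the $a$-th column of $\phi_s$.

\begin{thm}\label{flag}
For every nondegenerate $E$, the polymology of $F(k_1,\dots,k_l;n)$ is the quotient of $\C[\mf t]^W$ by the ideal generated by
\begin{equation}\label{flagrel}
\sum_{a=1}^{k_s}\frac{x_{s,a}^j\,P_{s,a}}{\prod_{b\neq a}(x_{s,a}-x_{s,b})},\qquad1\leq s\leq l,\quad0\leq j<k_s .
\end{equation}
This ideal also contains the same expressions for $j\geq k_s$.
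\end{thm}

\begin{proof}
The polynomial $P_{s,a}$ is $Q_\lambda$ for the coordinate cocharacter indexed by $(s,a)$, which pairs negatively with $\theta$. Conversely, suppose $\langle\theta,\lambda\rangle<0$. Then the largest coordinate of $\lambda$ is positive. Choose $(s,a)$ attaining it, with $s$ as large as possible. The whole $a$-th column of $\phi_s$ has negative weight, so $P_{s,a}$ divides $Q_\lambda$.

By the second description of $J_E$, only the coordinate cocharacters are needed in \eqref{shuffle}, and by symmetry only those indexed by $(s,1)$. For these, $\C[\mf t]^{W_L}$ is generated as a $\C[\mf t]^W$-module by $1,x_{s,1},\dots,x_{s,1}^{k_s-1}$. Finally, \eqref{flagrel} is $\pm\rho_\lambda(x_{s,1}^j)$.
\end{proof}

This applies to all locally free members of the family studied in \cite{Guo}.

\subsection{Grassmannians}

Let $X=G(k,n)$ with $1<k<n-1$, let $\mc S$ be the tautological subbundle, and let $\mc V=\mc O^n$. By \cite[\S3]{GLS}, every map $\mc S\otimes\mc S^*\to\mc V\otimes\mc S^*$ is given by an Euler datum
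\[
E(\sigma,\phi)=A\phi\sigma+(\tr\sigma)B\phi
\]
with $n\times n$ matrices $A$ and $B$. Nondegeneracy forces $A$ to be invertible. Indeed, if $Av=0$ with $v\neq0$, choose an injective $\phi$ with $\phi(u)=v$ for some $u$, and a nilpotent $\sigma$ with image $\C u$; then $E(\sigma,\phi)=0$. After an automorphism of $\mc V$ we may thus assume $A=I$.

As in \cite{GLS}, write $\kappa_{(r)}$ for the complete symmetric polynomial of degree $r$ in $x_1,\dots,x_k$, and put
\[
\det(z+B)=\sum_{i=0}^nI_iz^{n-i},\qquad
\tilde\kappa_{(r)}=\sum_{i=0}^{\min(r,n)}I_i\,\kappa_{(r-i)}\kappa_{(1)}^i .
\]

\begin{thm}\label{grass}
Let $\mc E$ be the cokernel of any fibrewise injective map $\mc S\otimes\mc S^*\to\mc V\otimes\mc S^*$, normalized so that $A=I$. Then $h^q(\wedge^p\mc E^*)=h^{p,q}(G(k,n))$ for all $p,q$, and
\[
H^*_{\mc E}(G(k,n))\cong\C[x_1,\dots,x_k]^{S_k}\big/\langle\tilde\kappa_{(n-k+1)},\dots,\tilde\kappa_{(n)}\rangle .
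\]
The ideal contains $\tilde\kappa_{(r)}$ for all $r>n-k$.
\end{thm}

\begin{proof}
Apply Theorems \ref{main} and \ref{flag} with $l=1$. Here $P_{1,a}=\det(x_a+\kappa_{(1)}B)$. For $d\geq0$ we have $\sum_ax_a^d/\prod_{b\neq a}(x_a-x_b)=\kappa_{(d-k+1)}$, where $\kappa_{(r)}=0$ for $r<0$. So \eqref{flagrel} equals $\tilde\kappa_{(n-k+1+j)}$.
\end{proof}

\subsection{The non-generic loci}

Theorem \ref{grass} says that the locus $\mc B_{\rm jump}$ of \cite[\S7]{GLS} is empty. Its range of validity is also the largest possible.

\begin{cor}\label{sharp}
Fix $d>k(n-k)$, and let $B$ be any $n\times n$ matrix. The ideal $\langle\tilde\kappa_{(r)}:r>n-k\rangle$ contains all symmetric polynomials of degree $d$ if and only if $B$ is nondegenerate.
\end{cor}

\begin{proof}
One direction is Theorem \ref{grass}. If $B$ is degenerate, then by \cite[\S3]{GLS} it has eigenvalues $b_1,\dots,b_k$, counted with multiplicity, whose sum is $-1$. At the point $x_a=-b_a$ we have $\kappa_{(1)}=1$, and
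\[
\sum_r\tilde\kappa_{(r)}z^r=\frac{\det(1+z\kappa_{(1)}B)}{\prod_a(1-zx_a)}
\]
is a polynomial of degree at most $n-k$. So the ideal vanishes at this point, and does not contain $\kappa_{(1)}^d$.
\end{proof}

\begin{rem}
The papers \cite{GLS,GLSq} also consider the locus $\mathscr V_d$ where a particular list of relations of degree $d$, which includes $\tilde\kappa_{(d)}$, becomes linearly dependent. It is conjectured in \cite[\S3.2]{GLSq} that $\mathscr V_d$ equals the degenerate locus for $d>k(n-k)$. This fails as stated. On $G(2,4)$ the matrix $B=-I$ is nondegenerate, but
\[
\tilde\kappa_{(7)}=\frac{x_1^4(x_1-\kappa_{(1)})^4-x_2^4(x_2-\kappa_{(1)})^4}{x_1-x_2}=0 .
\]
By Corollary \ref{sharp}, the degenerate locus is recovered if one uses the rank of the whole degree $d$ part of the ideal.
\end{rem}

\section{Abelian deformations on arbitrary varieties}\label{s:abelian}

\subsection{The Hodge numbers}

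Now let $X$ be any smooth connected projective variety. Fix a principal bundle on $X$ under a torus with Lie algebra $\mf a$, such that some associated line bundle is ample. Write its Atiyah sequence as
\[
0\to\mf a\otimes\mc O\to\mc A\to T_X\to0,
\]
and put $\mf h=H^0(X,\mc A)$. Let $\mc K$ be the Koszul complex of the tautological section of $\mc A$ on $X\times\mf h$. Put $\mathsf H^i=\HH^i(X\times\mf h,\mc K)$ and $\mathsf H=\bigoplus_i\mathsf H^i$. Each $\mathsf H^i$ is a finitely generated graded $\C[\mf h]$-module, where $\mf h^*$ and $\mc A^*$ have degree one.

We use the theorem of Carrell and Lieberman \cite{CL}: if a vector field $\xi$ on a compact K\"ahler manifold has a zero, then the spectral sequence $H^q(\Omega^p)\Rightarrow\HH^{q-p}(K(\xi))$ degenerates at $E_1$. Its relation to equivariant cohomology, which underlies the first half of the next proof, is discussed in \cite{CKP}.

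\begin{thm}\label{abelian}
Let $e:\mf a\to\mf h$ be any linear map such that the induced map $\mf a\otimes\mc O\to\mc A$ is fibrewise injective, and let $\mc E$ be its cokernel. Then $h^q(X,\wedge^p\mc E^*)=h^{p,q}(X)$ for all $p,q$, and
\[
H^*_{\mc E}(X)\cong\mathsf H\otimes_{\C[\mf h],\,e^*}\C[\mf a].
\]
\end{thm}

\begin{proof}
Let $\mf b=\mf h/\mf a$ be the image of $\mf h$ in $H^0(X,T_X)$, and let $d=\dim\mf b$. The inclusion of Koszul complexes
\[
\Omega_X^\bullet\otimes\C[\mf b]\subset\wedge^\bullet\mc A^*\otimes\C[\mf h]
\]
is a quasi-isomorphism. To see this, split $\mf h=\mf a\oplus\mf b$ and split the Atiyah sequence locally. The tautological section becomes $(a+u(b),b)$ for a locally defined $u$. After translating $a$ by $u(b)$, the larger complex is the tensor product of the smaller one with the Koszul resolution of $0\in\mf a$.

The hypercohomology of the smaller complex is computed, compatibly with base change, by a bounded complex $F$ of finitely generated graded free $\C[\mf b]$-modules. We take $F$ minimal, so that its differential vanishes at $0\in\mf b$. Then
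\[
F^i=\bigoplus_pH^{p+i}(X,\Omega^p_X)\otimes\C[\mf b](-p).
\]
Every $\xi\in\mf b$ lifts to an ample line bundle. It is therefore linear in a projective embedding, and has a zero by Borel's fixed point theorem. By \cite{CL}, the total cohomology of the fibre of $F$ at $\xi$ has dimension $\operatorname{rank}F$. So the differential of $F$ vanishes at every $\xi$, and $\mathsf H^i=F^i$. In particular each nonzero $\mathsf H^i$ is a Cohen--Macaulay $\C[\mf h]$-module of dimension $d$, with Hilbert series $(1-z)^{-d}\sum_ph^{p,p+i}(X)z^p$.

This module is supported on the set of sections of $\mc A$ which have a zero. By hypothesis $e$ is injective and $e(\mf a)$ meets that set only at the origin. The $d$ linear equations of $e(\mf a)$ are thus a system of parameters for $\mathsf H^i$, and hence a regular sequence on it. It follows that $\operatorname{Tor}_{>0}^{\C[\mf h]}(\mathsf H^i,\C[\mf a])=0$. Derived base change along $e$ and Lemma \ref{koszul} now give
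\[
\mathsf H^i\otimes_{\C[\mf h]}\C[\mf a]\cong\bigoplus_pH^{p+i}(X,\wedge^p\mc E^*).
\]
These isomorphisms are induced by restriction, so they respect products and gradings. The left side has Hilbert series $\sum_ph^{p,p+i}(X)z^p$.
\end{proof}

\subsection{Flag varieties of all types}

Let $X=G/P$ be a flag variety. We take $G$ to be the simply connected cover of $\operatorname{Aut}^0(X)$, so that $\mf g=H^0(X,T_X)$. Let $L\supset T$ be a Levi subgroup of $P$. For the torus bundle $G/[P,P]\to X$ we have
\[
\mf a=\mf p/[\mf p,\mf p],\qquad\mc A=G\times_P\mf g/[\mf p,\mf p],\qquad\mf h=\mf a\oplus\mf g .
\]
The section $(a,\xi)$ takes the value $a+\operatorname{Ad}(g^{-1})\xi$ at $gP$. A map $e$ is a pair of linear maps $A:\mf a\to\mf a$ and $B:\mf a\to\mf g$.

\begin{cor}\label{GP}
If $e=(A,B)$ is fibrewise injective, then, with $t\in\mf a$ and $x\in\mf t$,
\[
H^*_{\mc E}(G/P)\cong\frac{\C[\mf a]\otimes\C[\mf t]^{W_L}}
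{\bigl\langle f(x)-f(Bt),\ \chi(x)+\chi(At)\ :\ f\in\C[\mf g]^G,\ \chi\in\mf a^*\bigr\rangle}.
\]
\end{cor}

\begin{proof}
The evaluation map $\mf h\otimes\mc O\to\mc A$ is surjective. Its kernel has total space $\tilde{\mf g}=G\times_P\mf p$, where $[g,y]$ corresponds to the section $(-y\bmod[\mf p,\mf p],\operatorname{Ad}(g)y)$. So $\mc K$ resolves $\mc O_{\tilde{\mf g}}$. Since $h^{p,q}(X)=0$ for $p\ne q$, we get $\mathsf H=\mathsf H^0=\C[\tilde{\mf g}]$. The corollary then follows from Theorem \ref{abelian} and the known identification
\[
\C[\tilde{\mf g}]=\C[\mf g]\otimes_{\C[\mf g]^G}\C[\mf t]^{W_L}
\]
(compare \cite{HR}), whose proof we recall. The spectrum of the right side is finite and flat over $\mf g$, hence Cohen--Macaulay. By Kostant's theorem \cite{Kos} it is smooth over the regular locus of $\mf g$, whose complement has codimension at least two. It is therefore normal. The natural map from $\tilde{\mf g}$ to it is proper, and is an isomorphism over the regular semisimple locus. Zariski's main theorem gives the identification.
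\end{proof}

\subsection{An example where the cohomology jumps}

Theorems \ref{main} and \ref{abelian} both concern deformations of the Atiyah sequence of a principal bundle. They do not extend to all principal bundles on all projective varieties.

Let $C$ be an elliptic curve and $X=C\times C$. Let $\mc L$ be the pullback from the first factor of a line bundle $\mc L_0$ of degree three. Two sections of $\mc L_0$ without common zero give an exact sequence
\[
0\to\mc L^{-1}\to T_X\cong\mc O^2\to\mc L\to0 .
\]
As an extension of $\mc O^2$ by $\mc O$, the Atiyah sequence of $\mc L$ is pulled back from $C$. Since $H^1(C,\mc L_0)=0$, the map $\mc L^{-1}\to T_X$ lifts to the Atiyah bundle of $\mc L$.

The Atiyah sequence of the $GL(2)$-bundle $\mc O\oplus\mc L$ is the direct sum of that of $\mc L$ and the identity map of $\mc O\oplus\mc L\oplus\mc L^{-1}$. Replace the identity on $\mc L^{-1}$ by the lift above. The resulting map is fibrewise injective with cokernel $\mc E=\mc L\oplus\mc L^{-1}$, and $h^0(\mc E^*)=3\neq2=h^{1,0}(X)$.

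\section{Conclusions}

On a projective quotient of a vector space by a free action, local freeness of a deformation of the Euler sequence is enough to determine its polymology. The cohomology does not jump, and the ring is $\C[\mf t]^W/J_E$ (Theorem \ref{main}). In particular the presentation of \cite{GLS} is valid on the whole complement of the degenerate locus (Theorem \ref{grass}), and it has an analogue for every $G/P$ (Corollary \ref{GP}). We have not treated quantum corrections, or deformations of $T_X$ which do not arise from an Euler or Atiyah sequence.

\appendix
\section{A local trace computation}\label{app}

The following is a form of the transformation law for residues.

\begin{lem}\label{trace}
Let $i:Y\hookrightarrow V$ be a smooth subvariety of a smooth affine variety, cut out by a regular sequence $y_1,\dots,y_c$. Use this sequence to trivialize $\det\mc N_{Y/V}$. Let $K$ be the Koszul complex of functions $s_1,\dots,s_r$, with generators $\psi_1,\dots,\psi_r$ and $r\ge c$. Suppose that $s_a=\sum_{b}e_{ab}y_b$ for $a\leq c$. Then the trace $i_*i^!K\to K$ sends the class of the cycle $\psi_1\wedge\dots\wedge\psi_c$ of $i^!K=K|_Y[-c]$ to
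\[
\pm\det(e_{ab})\in H^0(K)=\C[V]/\langle s_1,\dots,s_r\rangle ,
\]
with a sign depending only on $c$.
\end{lem}

\begin{proof}
The Koszul complex of $s_1,\dots,s_c$ is a subcomplex of $K$, so by naturality we may assume $r=c$. The complex $K(y)$ resolves $\mc O_Y$, and hence $i_*i^!K$ is represented by $\Hom^\bullet(K(y),K)$. In this model the trace sends $u$ to $u(1)$. The identification with $K|_Y[-c]$ sends $u$, up to sign, to the restriction to $Y$ of its value on the top generator of $K(y)$; see \cite[III.7]{RD}.

The matrix $(e_{ab})$ defines a map of differential graded algebras $K\to K(y)$, equal to $1$ in degree $0$ and to $\det(e_{ab})$ in degree $-c$. Both complexes are self-dual up to a shift by $c$. The transpose is therefore a chain map $u:K(y)\to K$ equal to $1$ in degree $-c$ and to $\det(e_{ab})$ in degree $0$. It represents the given class up to sign, and its trace is $\det(e_{ab})$.
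\end{proof}

\end{document}
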